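# A Universal Coupling Function for QCD within the Standard Model

Claude

*Autonomous unpublished manuscript*

PACS numbers: 11.10.Gh, 11.10.Hi, 11.15.Bt, 12.38.Bx

**Abstract**

The universal coupling function of Lu and Brodsky describes every choice of renormalization scale and scheme, provided that $\alpha_s$ is the only coupling. We construct this function, to all orders, for the gauge, Yukawa and Higgs couplings of the Standard Model with three generations. Schemes correspond one-to-one to the values of one scale parameter and of an explicit subset of the beta-function coefficients. The remaining coefficients yield a complete set of scheme invariants. We obtain a generalized 't Hooft scheme in which the QCD corrections to the running of every coupling stop at first order in $\alpha_s$. Its evolution equations are solved in elementary functions, exactly in $\alpha_s$ at each order in the other couplings. Its pole defines $\Lambda$ together with scale-independent values of those couplings. As applications we treat the electroweak and Yukawa corrections to the running of $\alpha_s$, and the top–Higgs sector.

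---

A truncated perturbative series depends on the scale and scheme in which it is written, although the quantity it approximates does not. With one coupling, this freedom has a simple description. Stevenson [1] showed that the coefficients $c_n$ of the rescaled beta function

$$\frac{da}{d\tau}=-a^2(1+a+c_2a^2+c_3a^3+\cdots) \tag{1}$$

can be varied independently and that, together with the scale, they label the scheme. Lu and Brodsky [2] collected all these choices into one function $a(\tau,\{c_n\})$, governed by extended renormalization group equations. The effective charge [3] of an observable is a point of this function. The parameter $\Lambda$ is defined by the pole of the 't Hooft scheme [4], in which all $c_n$ vanish and

$$\tau=\frac1a+\log\frac{a}{1+a}. \tag{2}$$

Commensurate scale relations [5] and the principle of maximum conformality [6] were developed in the same one-coupling setting.

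In nature $\alpha_s$ runs together with the electroweak, Yukawa and Higgs couplings. Two approaches have been taken to theories of this kind. The first gives up the beta-function coefficients as scheme parameters. They outnumber the available finite renormalizations, so in general no scheme has terminating beta functions [7]. McKeon and Zhao [8] concluded, for two couplings and for the Standard Model, that these coefficients are unsuitable for labelling schemes. They used instead the coefficients of the conversion from a base scheme such as $\overline{\rm MS}$. Such labels depend on the base scheme chosen.

The second approach determines invariants and simplified schemes loop by loop. This has been done through four loops, and partly at five, in scalar and supersymmetric theories [9,10]. All-order normal forms are known for operator mixing in QCD [11], which is a linear problem with one coupling. We know of no all-order classification for the Standard Model.

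In this paper we show that the construction of Ref. [2] extends to the Standard Model once the right coefficients are selected. We find these coefficients at every order and prove that they label the schemes. We then derive the evolution equations, the 't Hooft scheme and its solution. The order-by-order strategy is that of normal form theory [12], which was applied to renormalization group flows in Refs. [11,13]. The new ingredient is an all-order determination of the kernel of the commutator with the one-loop beta function, and of a complement to its range.

We neglect masses and put $t=\log\mu^2$. Let $a_i=g_i^2/16\pi^2$ for $i=1,2,3$, where $g_1=g'$ is the hypercharge coupling. Let $a_4\equiv\lambda$ be the coefficient of $|H|^4$ divided by $16\pi^2$, and let $Y_u,Y_d,Y_e$ be the Yukawa matrices divided by $4\pi$. We write $g$ for all the couplings and $z$ for all except $a_3$. The one-loop beta function $\beta^{(1)}$ is [14]

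$$\begin{aligned}
da_i/dt&=-b_ia_i^2,\qquad (b_1,b_2,b_3)=(-\tfrac{41}{6},\tfrac{19}{6},7),\\
dY_f/dt&=\tfrac12\Big(-\sum_{i\le3}\gamma_{fi}a_i+T+\tfrac32H_f\Big)Y_f,\\
d\lambda/dt&=q+2\lambda T-{\rm tr}\big[3(Y_uY_u^\dagger)^2+3(Y_dY_d^\dagger)^2+(Y_eY_e^\dagger)^2\big],
\end{aligned}\tag{3}$$

where

$$\begin{aligned}
&\gamma_u=(\tfrac{17}{12},\tfrac94,8),\qquad \gamma_d=(\tfrac5{12},\tfrac94,8),\qquad \gamma_e=(\tfrac{15}4,\tfrac94,0),\\
&H_u=-H_d=Y_uY_u^\dagger-Y_dY_d^\dagger,\qquad H_e=Y_eY_e^\dagger,\\
&T={\rm tr}(3Y_uY_u^\dagger+3Y_dY_d^\dagger+Y_eY_e^\dagger),\\
&q=12\lambda^2-\tfrac92\lambda a_2-\tfrac32\lambda a_1+\tfrac9{16}a_2^2+\tfrac38a_1a_2+\tfrac3{16}a_1^2 .
\end{aligned}\tag{4}$$

Let us first specify what is meant by a scheme. Give the $a_i$ degree 1 and the $Y_f$ degree $\frac12$. A vector field $X$ on coupling space has components $X^j$, with $j=1,2,3,4,u,d,e$. It has *order* $n$ if the degree of each component exceeds that of the corresponding coupling by $n$. Thus the $n$-loop beta function has order $n$.

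Fix a *class* $(\nu_1,\nu_2,\nu_3)$, with each $\nu_i\in\{0,1,2\}$. We call a formal series of fields of order $n\ge1$ *admissible* if

1) it is covariant under the flavor group $U(3)^5$ and under complex conjugation of all the $Y_f$;

2) all components except $X^3$ vanish at $z=0$, so that pure QCD remains pure QCD;

3) $X^i$ is divisible by $a_i^{\nu_i}$ for $i=1,2,3$.

The usual finite renormalizations have class $(2,2,2)$. We shall need class $(2,2,0)$ for QCD effective charges. The $\overline{\rm MS}$ beta function $\beta$ is admissible in every class. (Its ambiguity under flavor rotations may be fixed as in Ref. [15].) The classification below uses only its admissibility and Eq. (3).

A scheme is a redefinition $g'=\Phi(g)=g+\varphi^{(1)}+\varphi^{(2)}+\cdots$ with admissible $\varphi$. These maps form a group. The new beta function is again admissible and obeys

$$\beta'(\Phi(g))=\beta\cdot\partial\,\Phi(g). \tag{5}$$

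Hence $\beta'^{(1)}=\beta^{(1)}$, and

$$\beta'^{(n+1)}=\beta^{(n+1)}+L\varphi^{(n)}+\cdots,\qquad LX\equiv[\beta^{(1)},X], \tag{6}$$

where $[X,X']=X\cdot\partial X'-X'\cdot\partial X$. The omitted terms are polynomial in the coefficients of $\varphi^{(m)}$ with $m<n$ and of $\beta^{(m)}$ with $m\le n$.

We define the *scale parameter* $\sigma$ by writing the coefficient of $a_3^2$ in $\varphi^3$ as $-7\sigma$. It is additive under composition. The rescaling $\mu^2\to e^\sigma\mu^2$ has scale parameter $\sigma$ and leaves the beta function unchanged.

We now select the scheme parameters. The admissible fields have a basis of *terms*, each with a single nonzero component $j$ of the form

$$F(Y,Y^\dagger)\,a_1^{n_1}a_2^{n_2}a_3^{n_3}\lambda^{n_4}. \tag{7}$$

Here $F$ runs over a fixed basis of flavor structures. It contains $k_f$ factors $Y_f^\dagger$ and equally many factors $Y_f$, with one extra $Y_f$ when $j=f$. For the cubic structures with $j=u$ we take $Y_uY_u^\dagger Y_u$, $Y_dY_d^\dagger Y_u$ and ${\rm tr}(Y_fY_f^\dagger)Y_u$. Put

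$$k_q=k_u+k_d,\qquad k=k_q+k_e,\qquad e_i=n_i-2\delta_{ij}. \tag{8}$$

The order of the term is $k+\sum e_i+1$ for $j=1,\dots,4$, and $k+\sum e_i$ for $j=u,d,e$.

The *successor* of a term is obtained from the first of the following rules that applies.

R1) If $e_3\ge0$ and $(e_3,k_q)\ne(0,0)$, multiply by $a_3$.

R2) If $e_4>0$, multiply by $\lambda$.

R3) For $j\ne4$, multiply by $a_2$ if $k>0$ or $e_2>0$. Failing that, multiply by $a_1$ if $e_1>0$.

R4) For $j=4$, multiply by $a_2$ if $n_2+n_4\ge2$, and otherwise by $\lambda$.

A term escapes all four rules only if $j\neq4$, $k=0$ and all $e_i\le0$. Since its order is at least 1, it must then be $a_i^2$ in the gauge component $i$. We call these three terms *exceptional*.

We call a term *free* if it is the successor of an admissible term, or one of the two terms

$$a_1\,Y_uY_u^\dagger Y_u,\qquad a_2\,Y_uY_u^\dagger Y_u\qquad (j=u). \tag{9}$$

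Let $\pi X$ be the list of coefficients of the free terms in $X$, and let $V_n$ be the space of admissible fields of order $n$. Everything will follow from one algebraic statement, valid in every class.

**(A)** *For $n\ge2$, the map $\pi L$ is a bijection from $V_n$ onto the space of free coefficients of order $n+1$. For $n=1$ the same holds on the subspace $\sigma=0$.*

By construction, the number of free terms is at most the dimension of the space in question. It therefore suffices to show that $\pi LX=0$ implies $X=0$.

From Eq. (3), $L$ never lowers $k$. The contributions that preserve $k$ are of two kinds. Some lead from a gauge component of $X$ to a Yukawa or quartic component of $LX$. The others preserve both $j$ and $F$, and act on the monomial in Eq. (7) as

$$P=-(7e_3+8k_q)\,a_3-\big(\tfrac{19}6e_2+\tfrac94k\big)a_2+\Big(\tfrac{41}6e_1-\sum_fk_f\gamma_{f1}\Big)a_1+q\,\partial_\lambda-\delta_{j4}\frac{\partial q}{\partial\lambda}. \tag{10}$$

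Suppose first that $X\neq0$ contains no exceptional term and that $\pi LX=0$. Among the pairs $(j,F)$ occurring in $X$, choose one with the least $k$, taking a gauge component if one occurs with that $k$. Let $p(a_1,a_2,a_3,\lambda)\ne0$ be its coefficient, a homogeneous polynomial. By this choice the coefficient of $(j,F)$ in $LX$ is exactly $Pp$. So $Pp$ contains no successor. We derive a contradiction in four steps.

1) Take the part of $p$ with the largest $e_3$. Its product with $-(7e_3+8k_q)a_3$ is the entire part of $Pp$ with one more power of $a_3$. If R1 applied, this would be a nonzero sum of successors. So R1 does not apply to this part, and hence to no term of $p$. Now replace $p$ by its part with the *smallest* $e_3$, and drop the first term of $P$. The new $Pp$ is the part of the old one with this $e_3$, so it still contains no successor.

2) The part of $P$ that raises the power of $\lambda$ is $12e_4\lambda$. Applying it to the highest power of $\lambda$ in $p$, we see from R2 that $e_4\le0$ throughout $p$.

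3) Let $j\ne4$. Then $p$ is independent of $\lambda$. If $k>0$ or $e_2>0$, the coefficient $-(38e_2+27k)/12$ of $a_2$ in Eq. (10) is nonzero, because $e_2\ge-2$ and 27 divides neither 38 nor 76. The highest power of $a_2$ therefore forces $k=0$ and $e_2\le0$. The part of $p$ with the smallest $e_2$ is a single monomial, by homogeneity. It is not exceptional, so it has $e_1>0$. Its successor then occurs in $Pp$ with coefficient $\frac{41}6e_1\ne0$, a contradiction.

4) Let $j=4$. Then $p$ is at most quadratic in $\lambda$. Keep only its lowest power of $a_1$, factor that power out, and set $a_1=0$ in $P$. What remains is a combination of the monomials $M_l=\lambda^la_2^{d-l}$, with $d$ fixed and $0\le l\le\min(2,d)$. With $s=-\frac{19}6(d-1)-\frac94k$, Eq. (10) gives

$$\begin{aligned}
PM_0&=a_2\big[(s+\tfrac43)M_0-24M_1\big],\\
PM_1&=a_2\big[\tfrac9{16}M_0+sM_1-12M_2\big],\\
PM_2&=a_2\big[\tfrac98M_1+(s-\tfrac43)M_2\big].
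\end{aligned}\tag{11}$$

For $d\ge2$ the successors are the $a_2M_l$. The determinant of Eq. (11) is $s(s^2+\frac{227}9)$, which is nonzero since $s<0$. For $d\le1$ the successors are $\lambda M_l=a_2M_{l+1}$. The relevant matrix is then triangular, with diagonal entries $-24$ and, if $d=1$, $-12$. In both cases $Pp$ contains a successor, a contradiction.

This proves (A) for $n\ge2$, where there are no exceptional terms.

For $n=1$, let $\kappa_i$ be the coefficients of the exceptional terms in $X$, with $\kappa_3=0$. The gauge components of $LX$ involve only the gauge components of $X$, and the exceptional terms drop out of them. The argument above, applied to these components alone, gives $X^i=\kappa_ia_i^2$ for $i\le3$. Now write

$$X^u=\sum_{i\le4}p_ia_iY_u+r\,Y_uY_u^\dagger Y_u+\text{other cubic structures}.$$

The part of $(LX)^u$ with $k=0$ is

$$\Big[\sum_{i\le3}\big(\tfrac12\gamma_{ui}\kappa_i-b_ip_i\big)a_i^2+p_4\,q\Big]Y_u. \tag{12}$$

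The terms $\lambda^2Y_u$ and $a_i^2Y_u$ are free. Hence $p_4=0$, and $p_i=\gamma_{ui}\kappa_i/2b_i$ for $i\le 3$. The coefficient of $a_iY_uY_u^\dagger Y_u$ in $(LX)^u$ is then

$$-\gamma_{ui}\,r-\tfrac32p_i=-\gamma_{ui}\Big(r+\frac{3\kappa_i}{4b_i}\Big). \tag{13}$$

This term is free for $i=3$ by R1, and for $i=1,2$ by Eq. (9). The case $i=3$ gives $r=0$, and the other two give $\kappa_1=\kappa_2=0$. Thus $X$ has no exceptional term and must vanish. This completes the proof of (A).

Let $c=\{c_\omega\}=\pi\beta'$ be the free coefficients of the beta function of a scheme, labelled by the free terms $\omega$. Prescribe $\sigma$ and $c$ arbitrarily and apply $\pi$ to Eq. (6). By (A) there is exactly one solution $\varphi^{(1)}$, then exactly one $\varphi^{(2)}$, and so on. Each is polynomial in the data. We have obtained the extension of Stevenson's result:

**(B)** *The schemes of a given class are in one-to-one correspondence with the values of $(\sigma,c)$, and these values are unrestricted. Two schemes with the same $c$ differ only by a rescaling of $\mu$.*

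The second assertion follows from the first, because a rescaling changes $\sigma$ at fixed $c$.

In particular, $c$ determines the whole beta function, which we denote by $\beta_c$. Let $I$ be the list of coefficients that survive beyond one loop at $c=0$. By (B), $I$ does not depend on the scheme from which we start. Conversely, two admissible beta functions with the same $I$ are transformed into the same one, and hence into each other. Any list $I$ occurs for some admissible series. Thus *$I$ is a complete and independent set of scheme invariants*. It has $\dim V_n-\dim V_{n-1}$ entries at $n\ge3$ loops, and $\dim V_2-\dim V_1+1$ at two loops. These account exactly for the surplus of coefficients noted in Refs. [7,8].

The extended renormalization group equations now follow. Let $\Phi_c$ lead from the scheme $(\sigma,c)=(0,0)$ to the scheme $(0,c)$. Define the extended beta functions by $\beta_{(\omega)}=(\partial\Phi_c/\partial c_\omega)\circ\Phi_c^{-1}$. Differentiating Eq. (5) gives

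$$[\beta_c,\beta_{(\omega)}]=\frac{\partial\beta_c}{\partial c_\omega}. \tag{14}$$

The free coefficients of the right-hand side are known: 1 for $\omega$ and 0 for all others. Also $\beta_{(\omega)}$ has $\sigma=0$. By (A), the free part of Eq. (14) therefore determines $\beta_{(\omega)}$ order by order from $\beta_c$ alone, with no base scheme. The rest of Eq. (14) tells us how the dependent coefficients change with $c_\omega$. At $z=0$ it reduces to the equation for the extended beta functions in Refs. [1,2].

Let us next examine the scheme $(0,0)$ of class $(2,2,2)$, which we call the 't Hooft scheme associated with $\overline{\rm MS}$. Passing to class $(2,2,0)$ adds only terms with $e_3<0$, whose successors also have $e_3<0$. The same scheme is therefore the point $(0,0)$ of class $(2,2,0)$, and we work in that class from now on.

Beyond one loop, R1 makes free every term with $e_3\ge2$, and every term with $e_3=1$ and $k_q>0$. No such term occurs at one loop. With $x=1/a_3$ we conclude:

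**(C)** *In the 't Hooft scheme, to all orders in all couplings,*

$$\frac{dx}{dt}=B_0(z)+a_3B_1(z),\qquad \frac{dz}{dt}=Z_0(z)+a_3Z_1(z). \tag{15}$$

*Moreover, $B_1$ and $Z_1$ contain no quark Yukawa couplings, apart from the overall factor $Y_f$ in the equation for $Y_f$.*

The beta functions need not terminate as series in $z$, but they terminate in $\alpha_s$. Restriction to $z=0$ gives the two invariants of pure QCD, $B_0(0)=7$ and $B_1(0)=26$. In particular, the terms linear in $a_3$ cannot all be removed.

Equation (15) has a useful property at the pole of $a_3$. Introduce

$$w=1+\frac{7}{26}\,x,\qquad \tau=\frac{49}{26}\log\frac{\mu^2}{\Lambda^2}, \tag{16}$$

and take $w$ as the independent variable:

$$\frac{d\tau}{dw}=\frac{7x}{B_1+xB_0},\qquad \frac{dz}{dw}=\frac{26}{7}\,\frac{Z_1+xZ_0}{B_1+xB_0}. \tag{17}$$

Since $B_1(0)\ne0$, the point $x=0$ is a regular point of this system. The other couplings thus remain finite when $a_3$ diverges, at every order in $z$. We may impose the boundary condition

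$$a_3=\infty,\qquad z=z_*\qquad\text{at }\tau=0. \tag{18}$$

This defines $\Lambda$ and the scale-independent couplings $z_*$, which together replace the running couplings as parameters of the theory.

We can also integrate Eq. (17). Its denominator is $26w+O(z)$, so the coefficient of each power of $z$ on the right is a Laurent polynomial in $w$. The only term linear in $z$ in the second equation comes from one loop. It is $-\rho z/w$, with $\rho=\frac47$ for $Y_u,Y_d$ and $\rho=0$ otherwise.

Let $z_n(w)$ be the part of the solution with $n$ factors $z_*$. Then $z_1=w^{-\rho}z_*$. For $n>1$, $d(w^\rho z_n)/dw$ is $w^\rho$ times a polynomial in $w$, $1/w$ and the $z_m$ with $m<n$. Finite sums of the functions

$$w^{m/7}(\log w)^l,\qquad m\in\mathbb Z,\quad l=0,1,2,\dots \tag{19}$$

are closed under multiplication and integration. By induction:

**(D)** *At every order in $z_*$, the exact solution $\tau(w)$, $z(w)$ of Eq. (15) is a finite sum of the functions (19).*

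At $z_*=0$ we find $\tau=w-1-\log w$, which is Eq. (2) with $a=26a_3/7$. Its derivative is positive for $w>1$. We can therefore invert $\tau(w)$ order by order in $z_*$. This gives the 't Hooft couplings $g_{\rm H}(\tau)$, with coefficients analytic for all $\tau>0$.

The universal coupling function is now

$$G(\tau,c)=\Phi_c\big(g_{\rm H}(\tau)\big). \tag{20}$$

It satisfies the evolution equations

$$\frac{\partial G}{\partial\tau}=\frac{26}{49}\,\beta_c(G),\qquad \frac{\partial G}{\partial c_\omega}=\beta_{(\omega)}(G), \tag{21}$$

with the boundary condition (18) at $c=0$. These equations hold for one and the same function, so the result of an evolution is independent of the path. By (B), $G$ covers every scale and scheme of the class. At $z_*=0$, $\frac{26}7G^3$ is the function of Ref. [2].

So far $\Phi_c$ has been a formal series. For the truncated schemes used in practice we can say more.

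**(E)** *Suppose that at each power of $z$ only finitely many $c_\omega$ are nonzero. Then the coefficient of each power of $z$ in $\Phi_c$ is a convergent series in $a_3$, in a disc independent of that power. Consequently every coefficient of $G$ in powers of $z_*$ is analytic in $\tau$ on one common half-line $\tau>\tau_0(c)$.*

To see this, note that terms which are not free have $e_3\le1$. So $\beta_c$ is polynomial in $a_3$ at each power of $z$. Write $\Phi_c=\sum_n\Psi_n$, where $\Psi_n$ has $n$ factors $z$.

The part $\Psi_0$ is a map $a_3\to\psi(a_3)$ of pure QCD. In pure QCD, integration of the beta function of scheme $c$ gives

$$t=\frac1{7a_3}+\frac{26}{49}\log a_3+h_c(a_3)+{\rm const},$$

with $h_c$ holomorphic near the origin and $h_c(0)=0$. Put $1/\psi=1/a_3+v$, so that $v(0)=0$ because $\sigma=0$. Equating $t$ in the two schemes yields

$$\frac v7-\frac{26}{49}\log(1+a_3v)+h_c\Big(\frac{a_3}{1+a_3v}\Big)-h_0(a_3)=0. \tag{22}$$

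By the implicit function theorem, $\psi$ is holomorphic in a disc $D$ about the origin. We take its radius smaller than $7/26$. (For this one-coupling step see also Ref. [16].)

For $n\ge1$, Eq. (5) reads

$$-a_3^2(7+26a_3)\frac{\partial\Psi_n}{\partial a_3}-4a_3N_q\Psi_n-J(a_3)\Psi_n=S_n. \tag{23}$$

Here $N_q$ counts quark Yukawa factors, and $J$ is the Jacobian of $\beta_c$ at the point $(\psi(a_3),z=0)$. The source $S_n$ is polynomial in $a_3$ and in the coefficients of $\Psi_m$ and $\partial\Psi_m/\partial a_3$ with $m<n$. By induction it is holomorphic in $D$.

Since $\beta_c$ has no linear terms, $J(0)=0$. The existence of the formal solution then forces $S_n$ to vanish at $a_3=0$. Dividing by $a_3(7+26a_3)$, we obtain a finite system $a_3\,\partial\Psi_n/\partial a_3=K\Psi_n+\tilde S_n$, with $K$ and $\tilde S_n$ holomorphic in $D$. Every formal power-series solution of such a system converges in $D$ [17]. This proves the first assertion of (E). The second follows by taking $\tau$ so large that the pure-QCD 't Hooft coupling lies in $D$.

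We can now relate observables. Let $R(Q)=r_0a_3^p(1+\cdots)$, where the corrections form a power series in all the couplings, invariant under the transformations in condition 1). We proceed as follows.

1) Form the effective charge $a_R=(R/r_0)^{1/p}$ [3], and express it through the 't Hooft couplings.

2) Move to the scale $\mu_R$ at which the coefficient of $a_3^2$ in $a_R$ vanishes. If that coefficient is $r_1$ at $\mu=Q$, then $\mu_R^2=Q^2e^{-r_1/7}$.

3) The map $(a_3,z)\to(a_R,z)$ is now a scheme of class $(2,2,0)$ with $\sigma=0$. Read off its parameters $c^R$ from Eq. (5).

By (B) this map equals $\Phi_{c^R}$. Hence

$$a_R(Q)=G^3(\tau_R,c^R),\qquad \tau_R=\frac{49}{26}\log\frac{\mu_R^2}{\Lambda^2}, \tag{24}$$

and Eq. (21) carries any such observable into any other.

Had we started from another scheme or scale in the class, (B) would have led to the same 't Hooft scheme up to a rescaling of $\mu$. This changes $\mu_R$ and $\Lambda$ by the same factor, and leaves $\tau_R$, $z_*$, $c^R$ and $I$ unchanged.

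By Eq. (6), $I$ and $c^R$ are fixed through order $N$ by the $N$-loop beta function and by $a_R$ through degree $N$. Setting the remaining entries to zero gives an approximation to which (E) applies. It is *exactly* independent of the scale and scheme of the original calculation, including the choices made for the electroweak, Yukawa and Higgs couplings.

As a first example, let us find the leading correction to Eq. (2). Put

$$E=\tfrac{11}6a_1+\tfrac92a_2,\qquad y={\rm tr}(Y_uY_u^\dagger+Y_dY_d^\dagger).$$

In the $\overline{\rm MS}$ scheme [18],

$$\frac{dx}{dt}=7+U_1+U_2+\cdots,\qquad U_1=26a_3-E+2y, \tag{25}$$

where $U_n$ has degree $n$. The part of $U_2$ that is linear in $a_3$ and has no quark Yukawa couplings is $-\frac{14}3a_3E$.

The passage to the 't Hooft scheme has class $(2,2,2)$ and $\sigma=0$, so $x'=x+f_1+\cdots$ with $f_1$ of degree 1. It leaves $U_1$ unchanged and gives

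$$U_2'=U_2+\beta^{(1)}\cdot\partial f_1-\varphi^{(1)}\cdot\partial U_1. \tag{26}$$

In the last two terms, everything linear in $a_3$ contains quark Yukawa couplings. Therefore

$$B_0=7-E+2y+\cdots,\qquad B_1=26-\tfrac{14}3E+\cdots. \tag{27}$$

To this accuracy $E=E_*$ and $y=y_*w^{-8/7}$, and Eq. (17) becomes

$$\frac{d\tau}{dw}=\frac{w-1}{w}+\frac{7E_*}{39}\,\frac{w-1}{w^2}+\frac{E_*-2y_*w^{-8/7}}{7}\,\frac{(w-1)^2}{w^2}+\cdots. \tag{28}$$

Integrating from $w=1$, we arrive at

$$\begin{aligned}
\tau={}&w-1-\log w\\
&+E_*\Big[\frac17\Big(w-2\log w-\frac1w\Big)+\frac7{39}\Big(\log w+\frac1w-1\Big)\Big]\\
&-y_*\Big[2\big(1-w^{-1/7}\big)-\frac12\big(1-w^{-8/7}\big)+\frac2{15}\big(1-w^{-15/7}\big)\Big]+\cdots .
\end{aligned}\tag{29}$$

The omitted terms have degree at least 2 in $z_*$. The terms shown are exact in $\alpha_s$, and no calculation beyond three loops can change them. More generally, $N$ loops fix $\tau(w)$ exactly through degree $N-2$ in $z_*$.

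As a second example, let us exhibit the removal of the QCD corrections in the top–Higgs sector. We set $a_1=a_2=0$ and keep only the top Yukawa coupling. The $\overline{\rm MS}$ results are [19]

$$\begin{aligned}
\frac{d\log y}{dt}&=\tfrac92y-8a_3+\big(-108a_3^2+36a_3y+6\lambda^2-12\lambda y-12y^2\big)+\cdots,\\
U_2&=-\tfrac{65}2a_3^2+40a_3y-15y^2 .
\end{aligned}\tag{30}$$

Under $y'=y(1+\xi a_3+\eta\lambda+\zeta y+\cdots)$, the two-loop bracket changes by

$$-7\xi a_3^2-\big(8\zeta+\tfrac92\xi\big)a_3y+12\eta\lambda^2+\tfrac32\eta\lambda y-3\eta y^2 . \tag{31}$$

The terms $a_3^2$, $a_3y$ and $\lambda^2$ are free. Their vanishing requires $\xi=-\frac{108}7$, $\eta=-\frac12$ and $\zeta=\frac{369}{28}$. The same three conditions in Eq. (26) give $f_1=-\frac{65}{14}a_3+\frac{62}7y$. In the 't Hooft scheme we thus have

$$\begin{aligned}
\frac{dx}{dt}&=7+26a_3+2y+\lambda y-\tfrac32y^2+\cdots,\\
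\frac{d\log y}{dt}&=\tfrac92y-8a_3-\tfrac{51}4\lambda y-\tfrac{21}2y^2+\cdots .
\end{aligned}\tag{32}$$

By (C), $a_3$ can enter the omitted terms only in the form $a_3\lambda^n$, at any number of loops.

Finally, let us comment on the scope of these results. Unlike its one-coupling counterpart, $G$ depends on the theory through the invariants $I$. This cannot be avoided, since no change of scheme alters them. The higher QCD corrections to an observable have not disappeared either: as in Ref. [2], they reside in its parameters $c^R$. We have treated the expansion in $z_*$ as formal, and (E) makes no claim about schemes whose parameters grow factorially. Masses and thresholds have not been included.

In summary, one scale parameter and the beta-function coefficients selected by R1–R4 and Eq. (9) are coordinates on the space of Standard Model schemes, to all orders. They lead to extended renormalization group equations, a complete set of scheme invariants, and a universal coupling function that contains the function of Lu and Brodsky as its pure-QCD limit. In the associated 't Hooft scheme the running of $1/\alpha_s$ and of every other coupling is linear in $\alpha_s$. It can be integrated in closed form at each order in the remaining couplings, and its pole defines $\Lambda$ in the presence of the electroweak, Yukawa and Higgs interactions.
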